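\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{times}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Op}{O_{\prec}}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Proof of coexistence in the prisoner's dilemma with optional
participation on the square lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Defectors, cooperators, and loners are located on the infinite square lattice
and imitate their nearest neighbors according to the Fermi rule with noise $K$.
For every temptation $b>1$ and every loner's payoff $0<\sigma<1$, the three
strategies are proved to coexist forever if $K$ is sufficiently large. As
$K\to\infty$ their frequencies tend to $(1-\sigma)/b$, $\sigma/b$, and
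$(b-1)/b$. The result extends to all rock-scissors-paper games, and it includes
cases where pair approximation predicts growing oscillations and extinction. The
reaction-diffusion limit has only neutral cycles, so that the outcome is decided
by fluctuations. Because the period of a cycle depends on its amplitude,
fluctuations drive neighboring regions out of phase. The resulting damping is
shown to exceed the direct destabilizing effect of the same fluctuations.
\end{abstract}

\maketitle

\section{\label{sec:intr}Introduction}

In the prisoner's dilemma game (PDG) defection pays more than cooperation
whatever the partner does, although two cooperators earn more than two
defectors. Evolutionary versions of the game ask what can keep cooperation alive
when successful strategies are imitated \cite{HS}. Two well-known answers are
local interactions \cite{NM} and the freedom to stay out of the game \cite{HDHS}.

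Szab\'o and Hauert \cite{SH} combined the two. In their model defectors ($D$)
invade cooperators ($C$), loners ($L$) invade defectors, and cooperators invade
loners. Only loners survive in a well-mixed population. On the square lattice,
Monte Carlo simulations for one noise level and one loner's payoff showed
coexistence of all three strategies, whereas on random regular graphs growing
oscillations can end in extinction. Later numerical work is reviewed in
\cite{SF}. Analytical results are available for cycles and complete graphs with
mutation \cite{JOAN} and, within pair approximation, for regular graphs under
weak selection \cite{ON}.

Proofs for lattice games under weak selection treat the dynamics as a
perturbation of the voter model. In dimensions $d\ge3$ this leads to a
reaction-diffusion equation \cite{CDP}, and coexistence follows if a convex
Lyapunov function shows that the boundary of the simplex repels \cite{D02,D14}.
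Conditions for coexistence in general rock-scissors-paper games are listed as an
open question in \cite{D14}. In two dimensions the voter model clusters, and the
coexistence theorems for its perturbations \cite{CMP,CP} concern two types. For
three cyclically invading types with neutral mean-field cycles, coexistence is
Problem~7 in Durrett's survey \cite{D09}. We know of no earlier proof of
coexistence for such a system with nearest-neighbor interactions on the square
lattice, and of none for the model of \cite{SH} at any parameter value.

In this work we prove coexistence for the model of \cite{SH} on the square
lattice for all payoffs, provided that the noise is large, and we determine the
limiting frequencies. No mutation, mobility, or long-range interaction is added.

The stabilizing mechanism, a combination of noise, migration, and an
amplitude-dependent frequency, was identified by Abta, Schiffer, and Shnerb
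\cite{ASS} in models of coupled patches. We also borrow the computation of
reaction terms from coalescing random walks \cite{CDP,CMP}, and the use of convex
Lyapunov functions and oriented percolation \cite{D02,D95}. The new parts are a
rigorous lower bound on the damping produced by this mechanism
(Sec.~\ref{sec:desync}) and a functional that turns this damping into spatial
spreading (Sec.~\ref{sec:spread}).

\section{\label{sec:model}The model}

The player at $x\in\mathbb{Z}^2$ follows one of the strategies $D,C,L$. These are
numbered $1,2,3$ and represented by a unit vector $s(x)\in\mathbb{R}^3$. The
payoff is $m(x)=\sum_{y\sim x}s(x)^T M s(y)$, where $y$ runs over the four nearest
neighbors and
\begin{equation}\label{eq:M}
M=\begin{pmatrix}0&b&\sigma\\-\gamma&1&\sigma\\ \sigma&\sigma&\sigma\end{pmatrix},
\qquad b>1,\quad 0<\sigma<1,\quad\gamma\ge0 .
\end{equation}
The model of \cite{SH} is the case $\gamma=0$. At unit rate each player $x$ picks
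a random neighbor $y$ and copies it with probability
\begin{equation}\label{eq:fermi}
\frac{1}{1+\exp\{[m(x)-m(y)]/K\}}=\frac12\Big[1+\tanh\frac{m(y)-m(x)}{2K}\Big].
\end{equation}

The payoffs will enter through the antisymmetric matrix
\begin{equation}
B_{ij}=M_{ii}+M_{ij}-M_{ji}-M_{jj}.
\end{equation}
We call a real $3\times3$ matrix $M$ \emph{cyclic} if $B_{12},B_{23},B_{31}>0$,
and then put $B_0=B_{12}+B_{23}+B_{31}$ and $\rho=(B_{23},B_{31},B_{12})/B_0$.
Every rock-scissors-paper matrix with zero diagonal is cyclic, after numbering
the strategies suitably. So is (\ref{eq:M}), for which
\begin{equation}\label{eq:rho}
(\rho_D,\rho_C,\rho_L)=\frac{(1-\sigma,\ \sigma,\ b+\gamma-1)}{b+\gamma}.
\end{equation}

\begin{theorem}
Let $M$ be cyclic and $\delta_0>0$. There is a finite $K_0$ such that the
following holds for every $K>K_0$.

(i) If the initial strategies are independent and identically distributed, each
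of the three having positive probability, then
$\limsup_{t\to\infty}|\E s_t(x)-\rho|\le\delta_0$.

(ii) There is a translation invariant stationary distribution under which all
three strategies almost surely have positive spatial frequency, and
$|\E s(x)-\rho|\le\delta_0$.
\end{theorem}

Note that $t\to\infty$ is taken at fixed $K$, and that $K_0$ does not depend on
the initial frequencies.

In the proof $\delta\in(0,1/20]$ is fixed and $K$ is large. The constants
implied by $\lesssim$, $\gtrsim$, and $O(\cdot)$, and the positive constants $c$,
depend only on $M$ and $\delta$. We write $G_t=e^{t\Delta}$ for the heat semigroup
in the plane and $g_t$ for its kernel.

\section{\label{sec:mf}Pair and continuum approximations}

For large $K$, pair approximation on a graph of degree four reduces to the
replicator equation with matrix $M+B/2$ \cite{ON}. For (\ref{eq:M}), a rare
strategy grows in its prey at the rates $b-1+B_{12}/2$, $(1-\sigma)/2$, and
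$3\sigma/2$. It decays in its predator at the rates $\gamma+B_{12}/2$,
$3(1-\sigma)/2$, and $\sigma/2$. Trajectories spiral towards the boundary of the
simplex if the product of the decay rates exceeds that of the growth rates
\cite{HS}, that is, if $\gamma>b-1$. The theorem shows that this prediction of
extinction is wrong on the square lattice.

We shall see that in two dimensions only $B$ survives at leading order, so that
the local frequencies approximately obey
\begin{equation}\label{eq:pde}
\partial_t u=\Delta u+f(u),\qquad f_i(u)=u_i(Bu)_i .
\end{equation}
Let $S_t$ be the solution operator of (\ref{eq:pde}) on functions with values in
the simplex, and let $S=S_1$. Let $\Phi_t$ be the flow of $\dot v=f(v)$. Since
$B\rho=0$, this flow conserves
\begin{equation}
W(v)=\prod_i (v_i/\rho_i)^{\rho_i}\in[0,1].
\end{equation}
The function $W$ vanishes on the boundary, equals one only at $\rho$, and is
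H\"older continuous with exponent $\alpha=\min_i\rho_i$. Call $\xi$ tangent if
$\sum_i\xi_i=0$. In the interior, $-W''(v)(\xi,\xi)$ equals $W(v)$ times the
variance of the numbers $\xi_i/v_i$ under the weights $\rho_i$. This is positive
for tangent $\xi\ne0$, so $W$ is strictly concave there.

Let $U(t,t')$ be the propagator, on tangent vectors, of the equation
$\dot\xi=f'(\Phi_tv)\xi$. The first lemma says that neighboring cycles drift out
of phase linearly in time.

\begin{lemma}\label{lem:shear}
If $W(v)\ge\delta/2$, then $\|U(t,t')\|\lesssim1+t-t'$ for $t\ge t'$. If also
$W(v)\le1-\delta/2$, then for tangent $\xi$
\begin{equation}\label{eq:shear}
t\,|W'(v)\xi|\lesssim|U(t,0)\xi|+|\xi| .
\end{equation}
In particular, $\|U(t,t')\|\gtrsim t-t'$ for large $t-t'$ in this case.
\end{lemma}

\pf We first show that the period increases with the amplitude, by the Laplace
transform method that Rothe \cite{Ro} used for the Lotka-Volterra system. Put
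$H=-\ln W$ and $y_i=\ln(v_i/v_3)$ for $i=1,2$. Then $\partial H/\partial
y_i=v_i-\rho_i$, $\dot y_1=B_0(v_2-\rho_2)$, and $\dot y_2=-B_0(v_1-\rho_1)$. The
flow is thus Hamiltonian, with a strictly convex Hamiltonian $B_0H$ that tends to
infinity. If $T(H)$ is the period, $B_0T(H)$ is the derivative of the enclosed
area. As $dy_1dy_2=dv_1dv_2/(v_1v_2v_3)$, Dirichlet's integral and Binet's first
formula for $\ln\Gamma$ give
\[
\int_0^\infty e^{-pH}T(H)\,dH
=\frac{\prod_i\rho_i^{-p\rho_i}\Gamma(p\rho_i)}{B_0\Gamma(p)}
=\frac{T_0}{p}\exp\int_0^\infty e^{-pH}\mathcal K(H)\,dH .
\]
Here $T_0=2\pi/(B_0\sqrt{\rho_1\rho_2\rho_3})$,
$\mathcal K(H)=[\sum_i\mathcal L(H/\rho_i)-\mathcal L(H)]/H$, and
$\mathcal L(t)=\frac12\coth(t/2)-1/t$. The function $\mathcal L$ is positive,
increasing, and $O(t)$. Hence $\mathcal K$ is positive, bounded, and continuous.
Inverting the transform, we find that $T'=T_0\sum_{n\ge1}\mathcal K^{*n}/n!$ is
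continuous and positive on $[0,\infty)$.

Now regard $T$ as a function of $v$. Differentiating $\Phi_{nT(v)}v=v$ gives
$U(nT,0)\xi=\xi-n(\nabla T\cdot\xi)f(v)$. Over less than one period, $U$ and its
inverse are bounded. This gives the upper bound, which extends to $v=\rho$ by
continuity. For $\delta/2\le W\le1-\delta/2$ both $|f|$ and $|dT/dW|$ are bounded
below, and (\ref{eq:shear}) follows. \eop

The second lemma says that spatial differences raise $W$, except near the
boundary. Take a smooth $\chi$ with values in $[0,1]$ that vanishes on
$[0,\delta/8]$ and equals one on $[\delta/4,1]$. Define
\[
\Psi(v)=\chi(W(v))\,v,\qquad V[u]=G_1|\Psi(u)|^2-|G_1\Psi(u)|^2 .
\]
If $W(v')\ge\delta/4$, the components of $\Psi(v')-\Psi(v)$ sum to $1-\chi(W(v))$.
Therefore
\begin{equation}\label{eq:psi}
|v-v'|\le3|\Psi(v)-\Psi(v')|\qquad\text{whenever }W(v')\ge\delta/4 .
\end{equation}

\begin{lemma}\label{lem:gain}
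For every $u$ with values in the simplex, $W(Su)\ge G_1W(u)+cV[u]$.
\end{lemma}

\pf By approximation we may assume that $u$ is bounded away from the boundary.
Fix $x$, and put $\Psi_0=\Psi(\Phi_{-1}(Su(x)))$ and
$\Xi(t,v)=W(v)+c|\Psi(\Phi_{-t}v)-\Psi_0|^2$. The second term is constant where
$W\le\delta/8$, and elsewhere $W$ is uniformly concave. For small $c$, therefore,
$\Xi$ is concave in $v$ for $0\le t\le1$. Also $\partial_t\Xi+f\cdot\nabla_v\Xi=0$.
So $\Xi(t,S_tu)$ is a bounded supersolution of the heat equation, and
$W(Su(x))\ge G_1W(u)(x)+cG_1|\Psi(u)-\Psi_0|^2(x)$. The last term is at least
$cV[u](x)$. \eop

A spatially uniform oscillation solves (\ref{eq:pde}) with constant $W$. The
equation alone thus cannot prevent small errors from accumulating until a
strategy is lost, and we must measure these errors.

\section{\label{sec:cg}Coarse-grained dynamics}

Put $\epsilon=1/\ln K$ and $a^2=8\pi\epsilon/K$. Shrink the lattice spacing to $a$
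and speed up time by $8a^{-2}$. Extend lattice functions to the plane by making
them constant on the cells of side $a$. The local frequencies are
\[
u_t=G_\epsilon s_t .
\]
A quantity is \emph{negligible} if it is $O(\epsilon^n)$ for every $n$, as are $a$
and $1/K$. An event holds \emph{with overwhelming probability} (w.o.p.) if its
complement has negligible probability. For random $X$ and deterministic $y$ we
write $X\prec y$, or $X=\Op(y)$, if
\[
(\E|X|^p)^{1/p}\le C_{p,\eta}\,\epsilon^{-\eta}y\qquad\text{for all }1\le p<\infty,\ \eta>0 .
\]
Such bounds can be multiplied, and summed or integrated against deterministic
weights. They imply $|X|\le\epsilon^{-\eta}y$ w.o.p.\ for each $\eta>0$.
\emph{All estimates below are uniform in position, time, and the deterministic
initial configuration.} They can therefore be restarted by the Markov property.

By (\ref{eq:fermi}),
\begin{equation}\label{eq:s}
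ds_t=\Big[\Delta_as_t+\frac{h_t}{16\pi\epsilon}+\text{negligible}\Big]dt+d\mathcal M_t ,
\end{equation}
where $\Delta_a$ is the lattice Laplacian, $\mathcal M$ is a martingale, and
\[
h(x)=\sum_{y\sim x}[s(y)-s(x)][m(y)-m(x)],\qquad
q(x)=\sum_{y\sim x}[s(y)-s(x)][s(y)-s(x)]^T .
\]
For a deterministic test function $\varphi_t$, the predictable bracket of
$\int\langle\varphi_t,d\mathcal M_t\rangle$ is
\begin{equation}\label{eq:bracket}
[1+O(1/K)]\int dt\int dx\ \varphi_t^Tq_t\varphi_t ,
\end{equation}
with $\varphi_t$ averaged over cells. Our test functions are all smoothed by some
$G_r$ with $r\ge\epsilon^{11}$. Hence the cell averaging, the difference
$\Delta_a-\Delta$, and the jumps are negligible. By the Burkholder-Davis-Gundy
inequality, a bracket $\prec y^2$ then gives a martingale $\prec y$.

We build the process from independent Poisson marks on directed edges \cite{Li}.
At a \emph{neutral} mark, of rate $a^{-2}[1-O(1/K)]$, the player copies its
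neighbor. At a \emph{selective} mark, of rate $O(a^{-2}/K)=O(1/\epsilon)$, it does
so with a probability that depends on the pair and its six neighbors. Traced
backwards in time, the set of sites that can influence $x$ consists of coalescing
random walks that branch at selective marks. For a coordinate direction $e$ and
$1\le\mu\le1/a$, the sum of $\exp[\pm\mu e\cdot(y-x)]$ over its sites $y$ has
expected growth rate $O(\mu^2+1/\epsilon)$. The maximal inequality for
supermartingales gives
\begin{equation}\label{eq:cone}
\Prob(\text{the set reaches distance $R$ within time $t$})
\le4\exp[O(\mu^2+1/\epsilon)\,t-\mu R/2].
\end{equation}

We use two facts on simple random walks in $\mathbb{Z}^2$. The probability of no
return to the origin in $n$ steps is $\pi/\ln n+O(1/\ln^2n)$ \cite{ET}. The
probability that no two of three independent continuous-time walks, started at
fixed distinct sites, meet by time $t$ is $O(1/\ln^3t)$ \cite{CMP}. In the present
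units, at a time equal to a constant multiple of a fixed power of $\epsilon$, two
walks started at neighbors are thus uncoalesced with probability
\begin{equation}\label{eq:coal}
\pi\epsilon+O(\epsilon^2\ln(1/\epsilon)),
\end{equation}
and three nearby walks are all distinct with probability $O(\epsilon^3)$.

\begin{lemma}\label{lem:spde}
We have
\begin{equation}\label{eq:spde}
du_t=[\Delta u_t+f(u_t)+e_t]\,dt+G_\epsilon\,d\mathcal M_t,\qquad
e_t\prec\min\Big\{\frac{\epsilon}{\min(t,1)},\frac1\epsilon\Big\}.
\end{equation}
Moreover, with $Q(v)=\mathrm{diag}(v)-vv^T$,
\begin{align}
G_r|q_t|&\prec\epsilon &&(r\ge\epsilon^{11},\ t\ge\epsilon^{110}),\label{eq:qup}\\
\int_0^tG_{t-t'+r}\,d\mathcal M_{t'}&\prec\sqrt\epsilon &&(r\ge\epsilon^{11},\ t\le1),\label{eq:conv}\\
G_\epsilon q_t-8\pi\epsilon\,Q(u_t)&\prec\epsilon^2 &&(t\ge1).\label{eq:q}
\end{align}
\end{lemma}

\pf Shifting the terms of $h$ that contain $m(y)$ by one lattice step shows that
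$G_\epsilon h-G_\epsilon h'$ is negligible, where
\[
h'(x)=2\sum_{y,z\sim x}[s(x)-s(y)]\,s(x)^TMs(z).
\]
Let $\Theta$ be $h'$ or $q$. Each term of $\Theta$ involves at most three sites
and vanishes if they agree.

\emph{Concentration.} Let $r=\epsilon$ or $r=\epsilon^{11}$, and let
$t\ge t_0=r^{10}$. Condition on the past $\mathcal F_{t-t_0}$. By (\ref{eq:cone})
with $\mu=r^{-5}$, $\Theta_t(x)$ agrees w.o.p.\ with a bounded function of the marks
within distance $r^4$ of $x$. Replace it by this function. The contributions to
$G_r\Theta_t$ from squares of side $3r^4$ then split into four independent
families, and the squares of their bounds sum to $O(r^7)$. Hoeffding's inequality
gives
\begin{equation}\label{eq:conc}
G_r\Theta_t-\E(G_r\Theta_t\mid\mathcal F_{t-t_0})\prec\epsilon^3 .
\end{equation}
The backward walks from $x,y,z$ meet a selective mark within time $t_0$ with
probability $O(\epsilon^9)$. Otherwise they are coalescing walks that carry the
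strategies. By (\ref{eq:coal}) the conditional mean of $\mathrm{tr}\,q_t$ is
$O(\epsilon)$. This proves (\ref{eq:qup}) for $r=\epsilon^{11}$, and further
smoothing gives it for larger $r$. Since $q$ is bounded, times before
$\epsilon^{110}$ do not affect any of the time integrals below. The bracket of
(\ref{eq:conv}) is
$\lesssim\int_0^t(t-t'+r)^{-1}G_{t-t'+r}|q_{t'}|\,dt'\prec\epsilon$, which proves
(\ref{eq:conv}).

\emph{Regularity.} From now on let $t_0=\epsilon^{10}$ and
$\hat u_t=G_{t_0/2}s_t$. For $t\le1$ apply Duhamel's formula to (\ref{eq:s}). The
initial term of $\hat u_t$ has gradient $O(t^{-1/2})$. The drift term has gradient
$\prec1$, by $|h|\lesssim|q|$ and (\ref{eq:qup}). The noise term is
$\prec\sqrt\epsilon$. Since $u_t=G_{\epsilon-t_0/2}\hat u_t$, we obtain
\begin{equation}\label{eq:reg}
\hat u_t(y)-u_t(x)\prec(\sqrt\epsilon+|x-y|)/\sqrt{\min(t,1)} .
\end{equation}
For $t>1$ this follows by restarting at $t-1$.

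\emph{The conditional mean.} Let $t\ge2\epsilon$ and $t'=t-t_0$. We evaluate
(\ref{eq:conc}) with $r=\epsilon$ at a point $x_0$, and put $v=u_{t'}(x_0)$. The
crude bounds $h,q=O(1)$ in (\ref{eq:s}) give $u_t(x_0)-v\prec\epsilon^2$.

Run the backward walks from $x,y,z$ for time $t_0/2$. A single surviving walk
contributes zero. Three survive with probability $O(\epsilon^3)$. By
(\ref{eq:coal}), the probability that two survive and then meet in the remaining
time $t_0/2$ is $\prec\epsilon^2$. We may therefore let two survivors, located at
$X_1$ and $X_2$, continue independently. By the local central limit theorem they
pick up independent strategies with laws $\hat u_{t'}(X_1)$ and $\hat u_{t'}(X_2)$,
up to a negligible error.

Each partition of $\{x,y,z\}$ into two groups thus contributes a bilinear form in
these two vectors. Expand it around $(v,v)$ and average over $x$ with weight
$g_\epsilon(x_0-x)$. The joint law of the partition and the displacements $X_k-x$
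does not depend on $x$ or on the past, and the displacements have mean square
$O(t_0)$. Since $v=G_{\epsilon-t_0/2}\hat u_{t'}(x_0)$, the linear terms are
$O(\sqrt{t_0/\epsilon})$. The partition has probability $O(\epsilon)$, so by
(\ref{eq:reg}) the quadratic term is $\prec\epsilon^2/\min(t,1)$.

It remains to compute the constant term. Let $y,z$ be independent random
neighbors of $x$. Let $P_1$ be the probability of the partition $xz|y$, which by
symmetry is also that of $xy|z$, and let $P_2$ be that of $x|yz$. Up to
$O(\epsilon^3)$, $P_1+P_2$ is the probability that $x,y$ have not coalesced, and
$2P_1$ is the probability that $y,z$ have not. Both are given by (\ref{eq:coal}),
because $y-z$ is distributed as a walk after two steps. Hence $P_1$ and $P_2$
equal $\pi\epsilon/2+\Op(\epsilon^2)$. The partition $xy|z$ contributes nothing. Up
to $\Op(\epsilon^2)$, the constant term of $h'_i$ is therefore
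\[
32\cdot\frac{\pi\epsilon}{2}\,v_i\sum_jv_j\big[(M_{ii}-M_{jj})+(M_{ij}-M_{ji})\big]
=16\pi\epsilon f_i(v).
\]
In the same way the constant term of $q$ is $4\pi\epsilon\cdot2Q(v)$. This proves
(\ref{eq:q}), and the bound $e_t\prec\epsilon/\min(t,1)$ for $t\ge2\epsilon$. For
$\epsilon^{110}\le t<2\epsilon$ we have $e_t\prec1$ by (\ref{eq:qup}), and
$e_t=O(1/\epsilon)$ always. \eop

The time integral of the bound on $e_t$ over $[0,1]$ is
$O(\epsilon\ln(1/\epsilon))$. One unit of time therefore consists of the
deterministic evolution, a centered fluctuation of order $\sqrt\epsilon$, and a
remainder of order $\epsilon$.

\begin{lemma}\label{lem:kick}
For $t\le1$, $u_t-S_tu_0\prec\sqrt\epsilon$. Moreover
$u_1-Su_0=\zeta+\Op(\epsilon)$, where
$\langle\varphi,\zeta\rangle\prec\sqrt\epsilon\,\|\varphi\|_2$ for every
deterministic $\varphi\in L^1\cap L^2$.
\end{lemma}

\pf The first claim follows from (\ref{eq:spde}), (\ref{eq:conv}), and Gronwall's
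inequality for $\sup_x(\E|u_t(x)-S_tu_0(x)|^p)^{1/p}$. Let $\mathcal P_t$ be the
propagator from time $t$ to time $1$ generated by $\Delta+f'(S_tu_0)$. Its kernel
is $O(g_{1-t})$. Linearizing $f$ gives the decomposition, with
$\zeta=\int_0^1\mathcal P_tG_\epsilon\,d\mathcal M_t$. By (\ref{eq:bracket}) and
Jensen's inequality, the bracket of $\langle\varphi,\zeta\rangle$ is
$\lesssim\int_0^1dt\int|\mathcal P_t^*\varphi|^2G_\epsilon|q_t|
\prec\epsilon\|\varphi\|_2^2$. \eop

\section{\label{sec:desync}Local desynchronization}

We now follow the system through a time window of length
\[
\tau=\lceil\epsilon^{-\alpha/200}\rceil\lesssim\epsilon^{-1/600}.
\]
Away from the boundary of the simplex, Lemma~\ref{lem:kick} limits the mean loss
of $W$ in such a window to about $\epsilon\tau$. We show that phase differences
yield a gain of order $\epsilon\tau^2$. Put $V_n=V[u_n]$ and
$\mathcal V=\sum_{n=0}^{\tau-1}V_n$. The initial configuration determines
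\[
\widetilde W=G_\tau W(u_0),\qquad
\mathcal B=\{x:\delta\le\widetilde W(x)\le1-\delta\},\qquad
\theta(x)^2=\int_{|y|\le2\tau^2}|\Psi(u_0(x+y))-\Psi(u_0(x))|^2dy .
\]

\begin{lemma}\label{lem:window}
The following statements hold at each point $x$.

(a) If $\widetilde W\ge\delta$ and $\theta\le\tau^{-6}$, then
$|\nabla\widetilde W|\lesssim\theta$ up to a negligible term, and w.o.p.\
$W(Su_n)\ge\delta/4$ for all $n<\tau$.

(b) If $x\in\mathcal B$, then
$|\nabla\widetilde W|\lesssim\tau^{-1}(V_{\tau-1}+G_{\tau-1}V_0)^{1/2}
+\Op(\sqrt{\epsilon/\tau}+\tau^{12}\theta^2)$.

(c) If $x\in\mathcal B$ and $\theta\le\epsilon^{1/3}$, then
$\E\min(\mathcal V,\epsilon^{3/4})\gtrsim\epsilon\tau^2$.
\end{lemma}

\pf For $\theta>\tau^{-6}$, part (b) is trivial because
$|\nabla\widetilde W|\lesssim1$. So assume $\widetilde W(x)\ge\delta$ and
$\theta\le\tau^{-6}$. Put $v=u_0(x)$, $v_t=\Phi_tv$, $d_t=u_t-v_t$, and
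$\vartheta=\theta+\sqrt\epsilon$. We use repeatedly that
$|\nabla g_t|\lesssim t^{-1/2}g_{2t}$, and that for $t=O(\tau)$ the mass of $g_t$
beyond distance $\tau$ is negligible.

\emph{The initial state.} The set $\{W(u_0)\ge3\delta/4\}$ has mass at least
$\delta/4$ under $g_\tau(x-\cdot)$. Since $\theta\to0$, it contains a point at which
$\Psi(u_0)=\Psi(v)+o(1)$. By (\ref{eq:psi}), $W(v)\ge\delta/2$. Applying
(\ref{eq:psi}) again gives $\int_{|y-x|\le2\tau^2}|d_0|^2\le9\theta^2$. Expanding
$W$ around $v$, we get $\widetilde W(x)=W(v)+o(1)$ and, up to negligible terms,
\begin{equation}\label{eq:gradW}
\nabla\widetilde W(x)=W'(v)\nabla G_\tau u_0(x)+O(\theta^2)=O(\theta).
\end{equation}
In particular, all of Lemma~\ref{lem:shear} applies if $x\in\mathcal B$.

\emph{The solution stays near $v_t$.} Gronwall's inequality gives
$|S_tu_n-v_{n+t}|\lesssim G_t|d_n|$ for $t\le1$. Therefore
\[
d_{n+1}=U(n+1,n)G_1d_n+O(G_1|d_n|^2)+k_n,\qquad k_n=u_{n+1}-Su_n .
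\]
The function $k_n$ has Lipschitz constant $O(\epsilon^{-1/2})$. By
Lemma~\ref{lem:kick} and a union bound over a grid of mesh $\epsilon$, w.o.p.\
$|k_n|\le\tau\sqrt\epsilon$ within distance $2\tau^2$ of $x$, for all $n<\tau$. Let
$\beta_n$ be the supremum of $|d_n|$ within distance $2\tau^2-n\tau$ of $x$.
Iterating the recursion and using $\|U\|\lesssim\tau$, we find on this event
\[
\beta_n\lesssim\tau\theta+\tau^3\sqrt\epsilon+\tau^2\max_{1\le n'<n}\beta_{n'}^2,
\qquad1\le n\le\tau .
\]
Since $\tau^5\vartheta\to0$, induction gives $\beta_n\lesssim\tau^3\vartheta=o(1)$.
This completes (a). Between integer times,
$|d_{n+t}|\lesssim G_t|d_n|+\Op(\sqrt\epsilon)$ by Lemma~\ref{lem:kick}. Hence
\begin{equation}\label{eq:apriori}
G_r|d_t|^2(x)\prec\tau^6\vartheta^2\qquad(0\le t\le\tau,\ 1\le r\le3\tau).
\end{equation}

We also have, w.o.p.,
\begin{equation}\label{eq:Vgrad}
|\nabla G_1u_n(y)|^2\lesssim V_n(y)\qquad(0\le n<\tau,\ |y-x|\le\tau).
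\end{equation}
To see this, draw $y',y''$ independently from $g_1(y-\cdot)$. By the
Cauchy-Schwarz inequality, the left side is at most a constant times the mean
square distance of $u_n(y')$ from any fixed vector. Take this vector to be
$u_n(y'')$, and average over the $y''$ with $W(u_n(y''))\ge\delta/4$. These have
probability at least $1/2$, by the bounds on $d_n$. Now (\ref{eq:psi}) gives
(\ref{eq:Vgrad}).

\emph{The gradient.} Linearize (\ref{eq:spde}) around $v_t$. The propagator is
$U(n,t)G_{n-t}$, so (\ref{eq:apriori}) gives, for $n<\tau$,
\begin{equation}\label{eq:lin}
\nabla G_1u_n(x)=U(n,0)\nabla G_{n+1}u_0(x)+N_n+\Op(\tau^8\vartheta^2),\qquad
N_n=\int_0^nU(n,t)\nabla G_{n+1-t+\epsilon}\,d\mathcal M_t(x).
\end{equation}
By (\ref{eq:bracket}), the trace of the bracket of $N_n$ is, up to negligible
terms,
\begin{equation}\label{eq:Nbr}
\int_0^ndt\int dy\,|\nabla g_{n+1-t+\epsilon}(x-y)|^2\,
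\mathrm{tr}[U(n,t)q_t(y)U(n,t)^T].
\end{equation}
In two dimensions $\int|\nabla g_r|^2=1/(16\pi r^2)$. This decay exactly balances
the growth of $\|U\|^2$, so all earlier times contribute comparably. From
(\ref{eq:qup}) and $|\nabla g_r|^2\lesssim r^{-2}g_r$ we get
\begin{equation}\label{eq:Nup}
N_n\prec\sqrt{\epsilon\tau}.
\end{equation}

For (b), apply (\ref{eq:shear}) with $t=\tau-1$ to the two partial derivatives in
$\xi=\nabla G_\tau u_0(x)$. By (\ref{eq:Vgrad}),
$|\xi|^2\lesssim G_{\tau-1}V_0(x)$ up to a negligible term. By (\ref{eq:Vgrad}),
(\ref{eq:lin}), and (\ref{eq:Nup}),
$|U(\tau-1,0)\xi|\lesssim V_{\tau-1}^{1/2}+\Op(\sqrt{\epsilon\tau}+\tau^8\vartheta^2)$.
Together with (\ref{eq:gradW}) this proves (b).

For (c), let $\tau/2\le n<\tau$. Since
$\|(G_\epsilon-1)|\nabla g_r|^2\|_1\lesssim\epsilon r^{-3}$, replacing $q_t$ by
$G_\epsilon q_t$ changes (\ref{eq:Nbr}) by $O(\epsilon\ln\tau)$. The integrand is
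nonnegative, so we may keep only $1\le t\le n/2$ and $|y-x|\le\tau$. There
$\E G_\epsilon q_t=8\pi\epsilon[Q(v_t)+o(1)]$ by (\ref{eq:q}). The matrix $Q(v_t)$
is uniformly positive definite on tangent vectors, and $\|U(n,t)\|\gtrsim\tau$.
Thus
\[
\E|N_n|^2\gtrsim\epsilon\tau .
\]
Call the first term on the right of (\ref{eq:lin}) $A_n$. It is deterministic,
while $\E N_n=0$. If $|A_n|\le\epsilon^{2/5}/2$, then by (\ref{eq:Nup}) a
truncation of $|A_n+N_n|^2$ at $\epsilon^{4/5}$ has negligible effect on its mean,
which is at least $\E|N_n|^2$. Otherwise $|A_n+N_n|\ge\epsilon^{2/5}/4$ w.o.p. In
both cases $\E\min(|A_n+N_n|^2,\epsilon^{4/5})\gtrsim\epsilon\tau$. The error in
(\ref{eq:lin}) is $\prec\tau^8\epsilon^{2/3}$, so its mean square is $o(\epsilon)$.
By (\ref{eq:Vgrad}), $\E\min(V_n,\epsilon^{4/5})\gtrsim\epsilon\tau$. Summing over
$n$ and using $\tau\epsilon^{4/5}\le\epsilon^{3/4}$ proves (c). \eop

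\section{\label{sec:spread}Spreading of coexistence}

We next construct a local measure of coexistence that tends to increase whatever
the surroundings are. Let
$\phi_R(x)=(2R)^{-2}\exp[-(|x_1|+|x_2|)/R]$. This probability density satisfies
the Poincar\'e inequalities
\begin{equation}\label{eq:poinc}
\int\phi_R\,\Big|P-\int\phi_RP\Big|^p\lesssim R^p\int\phi_R|\nabla P|^p,\qquad p=1,2,
\end{equation}
for Lipschitz functions $P$ \cite{BH}. We use the two lengths
$\ell=\tau^{23}$ and $\Lambda=\epsilon^{-1/2}\gg\ell$. Write $\phi=\phi_\ell$ and
$\psi=\phi_\Lambda$, and denote convolution with $\phi$ by a bar. Since
$\phi_R(x+y)\le e^{2|y|/R}\phi_R(x)$, we have $\bar\psi\lesssim\psi$, and
$G_t\phi$ is comparable to $\phi$ for $t\le2\tau$.

Define the convex function $F$ by $F(0)=0$ and
$F'(y)=\min\{1,e^{\sqrt\tau(y-3\delta)}\}$. It satisfies $y-3\delta\le F(y)\le y$
and $F(3\delta)\le\tau^{-1/2}$. Put
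\begin{equation}
Y_t=\phi*G_\tau W(u_t),\qquad Z(s_t)=\int\psi\,F(Y_t)\in[0,1].
\end{equation}
The role of $F$ is to disregard regions near the boundary of the simplex, where
$W$ is not smooth and fluctuations are more harmful. Write
$Y=Y_0=\phi*\widetilde W$ and
\[
\omega=\psi F'(Y),\qquad X=\int\omega\,\overline{\mathcal V},\qquad
X_0=\int\omega\,\overline{V_0}\le X .
\]
Here $\omega$ and $X_0$ are deterministic, and $\omega$ has negligible mass on
$\{Y<2\delta\}$.

\begin{lemma}\label{lem:drift}
(a) W.o.p., $Z(s_\tau)-Z(s_0)\ge cX-\epsilon\tau^{3/2}$.

(b) If $\delta\le Z(s_0)\le1-7\delta$, then
$\E\min(X,\epsilon^{3/4})\gtrsim\epsilon\tau^2$.
\end{lemma}

\pf Negligible terms are omitted. Cut the displacement $y$ in the definition of
$\theta$ into $2\tau^2$ equal steps, and use the Cauchy-Schwarz inequality. Since
$\phi$ varies by a bounded factor over these distances,
\begin{equation}\label{eq:theta}
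\overline{\theta^2}\lesssim\tau^8\,\phi*\!\int_{|z|\le1}|\Psi(u_0(\cdot+z))-\Psi(u_0)|^2dz
\lesssim\tau^8\,\overline{V_0}.
\end{equation}

\emph{Gradients of $Y$.} Put
\[
J(x)=\frac1\ell\int\phi(x-y)|\widetilde W(y)-Y(x)|\,dy\le\frac1\ell,\qquad
I=\int_{2\delta\le Y\le1-2\delta}\omega J^2 .
\]
Then $|Y(y)-Y(x)|\lesssim|y-x|J(x)$ for $|y-x|\le\tau$. Suppose that
$2\delta\le Y(x)\le1-2\delta$, and let $P$ be $\widetilde W$ truncated to
$[\delta,1-\delta]$. The positive and negative parts of $\widetilde W-Y(x)$ have
equal means under $\phi(x-\cdot)$. Each is at most $1/\delta$ times the
corresponding part of $P-Y(x)$, and one of the latter is at most
$|P-\bar P(x)|$. So (\ref{eq:poinc}) with $p=1$ gives
$J\lesssim\phi*(|\nabla\widetilde W|\one_{\mathcal B})$ at $x$. By
Lemma~\ref{lem:window}(b) and (\ref{eq:theta}),
\[
J\lesssim\tau^{-1}\overline{\mathcal V}^{\,1/2}+\Op(\sqrt{\epsilon/\tau})
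+\Op(\tau^{20}\overline{V_0}).
\]
Using $J\le\tau^{-23}$ for the last term, we get
$J^2\lesssim\tau^{-2}\overline{\mathcal V}+\Op(\epsilon/\tau+\tau^{-3}\overline{V_0})$.
Integration gives
\begin{equation}\label{eq:I}
\tau^2I\lesssim X+\epsilon\tau^{5/4}\qquad\text{w.o.p.}
\end{equation}

\emph{Balance over one window.} Let $\kappa_n=W(u_{n+1})-W(Su_n)$. The weights
$w_n=G_{2\tau-n-1}\bar\omega$ are comparable to $\bar\omega\lesssim\psi$. Convexity
of $F$ and iteration of Lemma~\ref{lem:gain} give
\begin{equation}\label{eq:balance}
Z(s_\tau)-Z(s_0)\ge\int\omega\,(Y_\tau-Y)
\ge cX+\int\omega\,(G_\tau Y-Y)+\sum_{n<\tau}\int w_n\kappa_n .
\end{equation}

To treat the middle term, write
$F'(Y(x))[Y(y)-Y(x)]=F(Y(y))-F(Y(x))-\mathcal R(x,y)$. For $|y-x|\le\tau$ we have
$|Y(y)-Y(x)|\lesssim\tau/\ell$. Hence
$\mathcal R\lesssim\sqrt\tau F'(Y(x))|y-x|^2J(x)^2$, and $\mathcal R=0$ if
$Y(x)>1-2\delta$. Also $\|G_\tau\psi-\psi\|_1\lesssim\tau/\Lambda^2=\epsilon\tau$,
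because $\Delta\psi$ is a measure of total variation $O(\Lambda^{-2})$. The middle
term is therefore at least $-O(\epsilon\tau+\tau^{3/2}I)$.

In the last term, consider first the set where $W(Su_n)\ge\delta/4$. On it
$\kappa_n=W'(Su_n)\zeta_n+\Op(\epsilon)$, with $\zeta_n$ given by
Lemma~\ref{lem:kick} restarted at time $n$. The function multiplying $\zeta_n$ in
(\ref{eq:balance}) is known at time $n$, and its $L^2$ norm is
$\lesssim\|\psi\|_2\lesssim\sqrt\epsilon$. These sets thus contribute
$\Op(\epsilon\tau)$ in total.

On the complementary set we use $\kappa_n\prec\epsilon^{\alpha/2}$. By
Lemma~\ref{lem:window}(a), its indicator at any given point is w.o.p.\ at most
$\one\{\widetilde W<\delta\}+\tau^{12}\theta^2$. Wherever $\widetilde W\ge\delta$
we have $|\nabla\widetilde W|^2\lesssim\tau^{12}\theta^2$, by the same lemma if
$\theta\le\tau^{-6}$ and trivially otherwise. At points with $Y\ge2\delta$, apply
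(\ref{eq:poinc}) with $p=2$ to $\max(\widetilde W,\delta)$. This gives
\[
\phi*\one\{\widetilde W<\delta\}\lesssim\ell^2\tau^{12}\,\overline{\theta^2}
\lesssim\tau^{66}\,\overline{V_0}.
\]
The complementary sets therefore contribute
$\Op(\tau^{67}\epsilon^{\alpha/2}X_0)=\Op(\tau^{-33}X_0)$ in total. Inserting these
bounds and (\ref{eq:I}) into (\ref{eq:balance}) proves (a).

\emph{Lower bound on $X$.} If $I\gtrsim\epsilon$, then (b) follows from
(\ref{eq:I}). Let $\mathcal A=\{3\delta\le Y\le1-2\delta\}$, and note that
$\omega=\psi$ on $\mathcal A$.

Suppose first that $\int_{\mathcal A}\psi<\delta/2$. From $Z\ge\delta$, the set
$\{Y>1-2\delta\}$ has $\psi$-mass at least $\delta/3$. From $Z\le1-7\delta$, it has
mass at most $1-2\delta$, so $\{Y<3\delta\}$ has mass at least $\delta$. Apply
(\ref{eq:poinc}) with $R=\Lambda$ and $p=2$ to $Y$ truncated to
$[3\delta,1-2\delta]$. Since $|\nabla Y|\lesssim J$, we get
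$I\gtrsim\Lambda^{-2}=\epsilon$.

Suppose next that $\int_{\mathcal A}\psi\ge\delta/2$. At points of $\mathcal A$
with $\phi*\one_{\mathcal B}\le1/2$ we have $J\ge\delta/(2\ell)$. Hence either
$I\gtrsim\ell^{-2}\ge\epsilon$, or $\int_{\mathcal B}\bar\omega\ge\delta/8$.
Consider the second alternative. If half of this mass lies in
$\{\theta>\epsilon^{1/3}\}$, then (\ref{eq:theta}) gives
$X_0\gtrsim\tau^{-8}\epsilon^{2/3}\ge\epsilon^{3/4}$. If not, use
$\min(X,\epsilon^{3/4})\ge\int\bar\omega\min(\mathcal V,\epsilon^{3/4})$ and
Lemma~\ref{lem:window}(c). \eop

Let $n_*=\lceil\epsilon^{-1}\tau^{-7/4}\rceil$ and $t_*=n_*\tau\le1/\epsilon$.

\begin{lemma}\label{lem:block}
If $Z(s_0)\ge2\delta$, then $Z(s_{t_*})\ge1-8\delta$ w.o.p.
\end{lemma}

\pf Apply Lemma~\ref{lem:drift} to $n_*$ successive windows. W.o.p.\ part (a)
holds in all of them. The total decrease of $Z$ is then at most
$n_*\epsilon\tau^{3/2}=o(1)$, so $Z$ stays above $\delta$. By Azuma's inequality,
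the sum of the variables $\min(X,\epsilon^{3/4})$ is w.o.p.\ within one of the sum
of their conditional means, because $n_*\epsilon^{3/2}\le\sqrt\epsilon$. If $Z$ were
at most $1-7\delta$ at the start of every window, it would increase by
$\gtrsim n_*\epsilon\tau^2\ge\tau^{1/4}$, which is impossible. So $Z$ exceeds
$1-7\delta$ at some step and loses only $o(1)$ afterwards. \eop

\noindent\emph{Proof of the theorem.} Let $Z_i$ be $Z$ with $\psi$ centered at
$(i\Lambda,0)$. Call block $i$ \emph{good} if $Z_i\ge1-10\delta$. A good block has
$Z_{i\pm1}\ge Z_i/e\ge2\delta$. By Lemma~\ref{lem:block}, both of its neighbors have
$Z_{i\pm1}\ge1-8\delta$ w.o.p.\ after time $t_*$.

To control dependence, put $N=\lceil\epsilon^{-3}\rceil$. Let $Z_i'$ be $Z_i$
computed after assigning strategy $3$ to all players farther than $N\Lambda/4$ from
the center. Then $|Z_i'-Z_i|\le\delta$. Segment $j$ consists of the blocks with
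$|i-jN|<N$. We say that it \emph{fails} in a time step of length $t_*$ if one of
two things happens:
\begin{enumerate}
\item A block $i$ of the segment is good at the start, but $Z'_{i+1}$ or
$Z'_{i-1}$ is below $1-9\delta$ at the end.
\item The backward influence set of a player used in one of the $Z'_{i\pm1}$, with
$i$ in the segment, reaches distance $N\Lambda/4$ during the step.
\end{enumerate}
For the second event use (\ref{eq:cone}) with $\mu=1$, summed over the
$e^{O(1/\epsilon)}$ players involved. It follows that, given the past, a failure
has probability at most some negligible $p_0$. Given the past, it is determined by
the marks within distance $2N\Lambda/3$ of the segment. The failures of segments
with $j$ of fixed parity thus form a 1-dependent sequence. A 1-dependent sequence
of events with probabilities at most $p_0\le1/4$ is stochastically dominated by
independent events of probability $2\sqrt{p_0}$ \cite{LSS}. We apply this in each
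time step.

For $j+l$ even, call $(j,l)$ open if segment $j$ does not fail between the times
$lNt_*$ and $(l+1)Nt_*$. If $(j,l)$ is open and block $jN$ is good at the first of
these times, then blocks $(j\pm1)N$ are good at the second. The open sites dominate
independent oriented site percolation in which a site is closed with the
negligible probability $2N\sqrt{p_0}$. For such percolation, started from
independent sources of any positive density, the lower limit as $l\to\infty$ of
the probability of reaching $(0,2l)$ is at least $1-\delta$ once the closing
probability is small enough. The required smallness does not depend on the density
(Theorem~4.2 of \cite{D95}).

Start this construction at any time $t_1\in[0,2Nt_*)$. Block $jN$ is good at $t_1$
if the disk of radius $N\Lambda/4$ around its center initially carries a fixed fine
periodic pattern with frequencies close enough to $\rho$, and receives no mark
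before $t_1$. Under the assumption of (i) these events are independent. Their
probability has a positive lower bound that does not depend on $t_1$. Consequently
block $0$ is good with probability at least $1-\delta-o(1)$ as $t\to\infty$, and
$\liminf_t\E Z(s_t)\ge1-11\delta$.

We have $F(y)\le y$, and Pinsker's inequality gives $1-W(v)\ge|v-\rho|^2/4$. Thus
\begin{equation}\label{eq:final}
\limsup_{t\to\infty}\E\int(G_\tau\bar\psi)\,|u_t-\rho|^2\le44\delta .
\end{equation}
By translation invariance $\E u_t=\E s_t(x)$, so (i) follows for small $\delta$.

Let $\nu$ be a subsequential limit of the time averages of the law of $s_t$. It is
translation invariant and stationary \cite{Li}. It inherits the bound
(\ref{eq:final}), because the integral is a continuous function of the
configuration. The event that some strategy is absent therefore has
$\nu$-probability at most $44\delta/\alpha^2$. The process cannot leave this event,
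so $\nu$ conditioned on its complement is stationary too. Under a translation
invariant law, a strategy that is present almost surely has positive spatial
frequency. Taking $\delta$ small proves (ii). \eop

\section{\label{sec:conc}Conclusions}

On the square lattice, optional participation maintains cooperation for every
temptation, every loner's payoff, and every loss $\gamma$ of an exploited
cooperator, provided that the noise is sufficiently large. According to
(\ref{eq:rho}), a larger temptation raises the frequency of loners and lowers that
of defectors, which is the trend found numerically in \cite{SH} at low noise. For
$\gamma>b-1$ coexistence holds although pair approximation predicts extinction.

The average incomes follow as well. By (\ref{eq:qup}), neighbors agree with
probability tending to one as $K\to\infty$. Cooperators thus earn $4$ and defectors
earn $0$ in this limit. The population average tends to
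$4(\rho_C+\sigma\rho_L)=4\sigma$, exactly the income of a loner. The net benefit of
participation reported in \cite{SH} for $K=0.1$ therefore disappears under weak
selection, even though cooperation persists.

The imitation rule entered only through the Poisson construction and the constant
terms in Lemma~\ref{lem:spde}. Consider the multitype biased voter model in which
type $i$ replaces a neighbor of type $j$ at a rate proportional to $1+A_{ij}/K$.
Here $h(x)=2\sum_{y\sim x}[s(y)-s(x)]\,s(y)^TAs(x)$ involves only pairs, and its
constant term is $16\pi\epsilon f$ with $B=(A-A^T)/2$. The theorem thus holds for
this model too whenever $B_{12},B_{23},B_{31}>0$. This settles the weak-bias
version of Problem~7 in \cite{D09}.

The original version of that problem, in which reverse invasions are forbidden,
is not covered. Neither are the value $K=0.1$ and the random regular graphs
studied in \cite{SH}. Since the small parameter is $1/\ln K$, the threshold $K_0$
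provided by the proof is extremely large, and moderate noise will require other
methods.

\end{document}
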